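\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A uniform gap theorem]{A uniform gap theorem for the supports of algebraic power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p$, the number of nonzero coefficients of index at most $x$ of an algebraic power series grows either at most like a power of $\log x$ or at least like a power of $x$. Albayrak and Bell gave a Galois-theoretic criterion for the first alternative. We make both halves of their theorem quantitative, over any field of characteristic $p$. For a series of degree $d$ satisfying their criterion, the number has exact order $(\log x)^{\ell-1}$, where $\ell\le d$ is the Loewy length of the Galois module generated by the series. For every other series it is $\gg x^{\alpha}$, with an explicit $\alpha>0$ that does not depend on the height. When $p\nmid d$ we obtain $\alpha=1/\log_2(d+1)$, apart from finitely many pairs $(p,d)$, and this is optimal whenever $d+1$ is a power of $p$. When $p\mid d$ we show that this exponent can fail, and we obtain $\alpha=1/(2\log_2 d)$.
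\end{abstract}

\subjclass[2020]{Primary: 11B85; Secondary: 11R58, 13J05}
\keywords{Christol's theorem, algebraic power series, sparse sets, wild ramification, Loewy length}

\maketitle

\section{Introduction}

Christol's theorem \cite{C} identifies the algebraic power series over a finite field of characteristic $p$ with the generating series of $p$-automatic sequences. In particular, the support of an algebraic series $F(t)=\sum f(n)t^n$ is a $p$-automatic set, and Adamczewski and Bell \cite{AdB} showed that this remains true over every field of characteristic $p$. A dichotomy going back to Cobham \cite{Cob} therefore applies to the function
\[
\pi_F(x)=\#\{n\le x\colon f(n)\ne0\}.
\]
Either $\pi_F(x)$ is bounded by a power of $\log x$, in which case $F$ is called \emph{sparse}, or $\pi_F(x)\gg x^{\alpha}$ for some $\alpha>0$.

Albayrak and Bell \cite{AB} found the algebraic meaning of this dichotomy. Let $k$ be an algebraically closed field of characteristic $p$, put $K=k(t^{1/m}\colon p\nmid m)$, and consider the following conditions on an algebraic series $F\in k[[t]]$:
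\begin{enumerate}
\item[(i)] the Galois closure of $K(F)/K$ has $p$-power degree;
\item[(ii)] $k(t,F)/k(t)$ is unramified away from $0$ and $\infty$;
\item[(iii)] $F$ is integral over $k[t^{\pm1}]$.
\end{enumerate}
For $k=\bar{\mathbb F}_p$, their theorem \cite[Theorem 1.1(b)]{AB} says that $F$ is sparse exactly when some $F(t^{p^j})$ satisfies (i)--(iii). Byszewski, Cornelissen and Tijsma \cite{BCT} have applied this criterion to elements of finite order in the Nottingham group.

The criterion does not say which power of $\log x$ occurs in the first alternative, or how small $\alpha$ can be in the second. Both can be estimated from the size of an automaton for the support, and strong bounds for that size are due to Bridy \cite{Br} and to Adamczewski, Bostan and Caruso \cite{ABC}. However, those bounds necessarily involve the height of $F$. They leave open the possibility that non-sparse series of a fixed degree have arbitrarily small exponents. We rule this out, and for infinitely many degrees in each characteristic we find the smallest exponent.

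Two definitions are needed for the statement. Let $\Omega$ be a separable closure of $k(t)$ containing the algebraic Laurent series, and let $\Gamma=\Gal(\Omega/K)$. For $y\in\Omega$, let $\ell(y)$ be the least $\ell\ge 0$ such that
\[
(\sigma_\ell-1)\cdots(\sigma_1-1)y=0\qquad\text{for all }\sigma_1,\dots,\sigma_\ell\in\Gamma,
\]
with $\ell(y)=\infty$ if there is none. When it is finite, this is the Loewy length of the module $\mathbb F_p[\Gamma]y$. Next, call a pair $(p,d)$ \emph{exceptional} if $p\le3$, $d<63$, $p\nmid d$, and $q<d<(p+1)q/2$ for some power $q$ of $p$. There are finitely many such pairs, and $d+1$ is not a power of $p$ in any of them.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $F\in k[[t]]$ be nonzero and algebraic of degree $d$ over $k(t)$.
\begin{enumerate}
\item[(a)] If $F$ satisfies \textup{(i)--(iii)}, then $\ell(F)\le d$ and
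\[
\pi_F(x)\asymp(\log x)^{\ell(F)-1}.
\]
\item[(b)] If $F$ violates one of \textup{(i)--(iii)}, then
\[
\pi_F(x)\gg x^{1/\log_2D},\qquad\text{where}\quad
D=\begin{cases}
d+1&\text{if $p\nmid d$ and $(p,d)$ is not exceptional,}\\
2d&\text{if $(p,d)$ is exceptional,}\\
d^2&\text{if $p\mid d$.}
\end{cases}
\]
\end{enumerate}
The estimates hold as $x\to\infty$, with implied constants depending on $F$.
\end{theorem}

Extending the field of constants changes neither $\pi_F$ nor $d$, so the theorem covers all coefficient fields of characteristic $p$. Its proof uses neither automata nor the theorem of Albayrak and Bell.

The bound $\ell(F)\le d$ is attained for every power $d$ of $p$ (Remark \ref{rem:a}). The exponent $1/\log_2(d+1)$ is attained whenever $q=d+1$ is a power of $p$. Indeed, the series
\begin{equation}\label{eq:ex}
F=\prod_{i\ge0}(1+t^{q^i})=(1+t)^{-1/(q-1)}
\end{equation}
has degree $q-1$, and $\pi_F(q^n-1)=2^n$. One might expect $D=d+1$ to work for all $d$, but this is false: Remark \ref{rem:b} gives a counterexample with $p=2$ and $d=6$. We do not determine the best exponent when $p\mid d$; for each $p$, ours is within a factor $2+o(1)$ of it along an infinite sequence of such degrees. Nor do we know whether the exceptional pairs are true exceptions.

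The freedom to enlarge $k$ also gives a gap theorem in several variables.

\begin{corollary}\label{cor:multi}
Let $F\in k[[t_1,\dots,t_m]]$ be algebraic of degree $d$, and let $D$ be as in Theorem \ref{thm:main}. The number of monomials of $F$ of total degree at most $x$ is either $O((\log x)^{m(d-1)})$ or $\gg x^{1/\log_2D}$.
\end{corollary}

Our method is to study the tree of residue classes modulo powers of $p$ that meet the support, together with the poles of the corresponding subseries. Following poles under the Cartier operators is the idea behind Speyer's proof of Christol's theorem, as developed in \cite{Br}. The principle that the order of a function at a nonzero point forces it to have many terms appears, for polynomials, in the weight bound of Massey, Costello and Justesen \cite{MCJ}; see also \cite{Mat}. The new point is a comparison of two estimates. Pole orders grow only where the tree branches, and then by an amount proportional to the ramification. On the other hand, a discriminant inequality forces every suitable subseries to have poles proportional to the same ramification. The ramification cancels from the comparison, and only the degree remains.

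In \S\ref{prelim} we introduce the tree and prove the local estimates. In \S\ref{sparse} we relate sparseness to the absence of poles. Parts (a) and (b) of Theorem \ref{thm:main} are proved in \S\ref{proofa} and \S\ref{proofb}, and Corollary \ref{cor:multi} is deduced at the end of \S\ref{proofb}.

\section{Preliminaries}\label{prelim}

Throughout, $Q$ is a power of $p$, $E$ is a finite extension of $k(t)$ inside $\Omega$, and $E^Q$ is its subfield of $Q$-th powers. We put $R=k[t^{\pm1/m}\colon p\nmid m]$. Standard facts on function fields and differents can be found in \cite{Se,St}.

\subsection{Sections}
A \emph{class} is a set $c=a+Q\mathbb Z$ with $a\in\mathbb Z$, and $|c|=Q$ is its \emph{modulus}. Because $t$ is a separating element of $E$, we have
\[
E=\bigoplus_{0\le a<Q}t^aE^Q .
\]
The \emph{section} $y_c$ of $y\in E$ is its component in $t^aE^Q$. We call $c$ \emph{live} for $y$ if $y_c\ne0$, and we write $N_y(Q)$ for the number of live classes of modulus $Q$. Uniqueness of the decomposition gives the following facts.
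\begin{enumerate}
\item[(S1)] The section $y_c$ is independent of $E$, so it lies in $k(t,y)$. The map $y\mapsto y_c$ is $k$-linear and commutes with $\Gal(\Omega/k(t))$.
\item[(S2)] For $Q\ge|c|$, the decomposition of $y_c$ is the sum of the $y_{c'}$ over the classes $c'\subseteq c$ of modulus $Q$. Hence a live class contains a live class of each larger modulus, and $N_{y_c}\le N_y$.
\item[(S3)] If $y$ is a Laurent series in $u=t^{1/m}$, where $p\nmid m$, then $y_{a+Q\mathbb Z}$ is the sum of those terms whose exponent of $u$ is congruent to $ma$ modulo $Q$.
\end{enumerate}

\subsection{Algebraic preliminaries}
Let $P$ be a place of $E/k$, with normalized valuation $v_P$. Let $e_P$ and $\delta_P$ be its ramification index and different exponent over $k(t)$. We call $P$ \emph{inner} if $t(P)\in k^*$ and \emph{outer} otherwise, and we set
\[
s_P=\delta_P-e_P+1,\qquad
\epsilon_P=\begin{cases}e_P&\text{if $P$ is inner,}\\0&\text{if $P$ is outer,}\end{cases}
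\qquad r_P=s_P+\epsilon_P=1+v_P(dt/t).
\]
Thus $s_P\ge0$, with equality exactly when $P$ is tame. We write $h_P(y)=\max(0,-v_P(y))$ for the order of the pole of $y$ at $P$.

Part (a) of the next lemma comes from the usual bound for the pole of a derivative, which Dutter \cite{Du} used to study gaps in characteristic zero. Parts (b) and (c) give more when the tree does not branch again soon.

\begin{lemma}\label{lem:local}
Let $y\in E$, let $c$ be a live class, and let $Q\ge p$. Suppose that the live subclasses $c_0,\dots,c_n$ of $c$ of modulus $Q|c|$ are pairwise incongruent modulo $p|c|$. For every place $P$ and every $i$, the following hold.
\begin{enumerate}
\item[(a)] We have $v_P(y_{c_i})\ge v_P(y_c)-n|c|r_P$. If $P$ is inner and unramified and $y_c$ is regular at $P$, then so is $y_{c_i}$.
\item[(b)] If $Q\nmid e_P$, then $v_P(y_{c_i})\ge v_P(y_c)-n|c|\epsilon_P$.
\item[(c)] If $P$ is inner and $n=1$, then $v_P(y_c)/|c|$ is congruent to $0$ or $\gamma$ modulo $Q$, where the integer $\gamma$ depends only on $P$ and $Q$.
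\end{enumerate}
\end{lemma}

\begin{proof}
Dividing $y_c$ by a power of $t$ and taking a $|c|$-th root reduces us to $c=\mathbb Z$. Then $y=y_0+\dots+y_n$ with $0\ne y_i\in t^{a_i}E^Q$, where the $a_i\ge0$ are distinct modulo $p$. In particular $n<p$. We drop the subscript $P$.

(a) The derivation $\theta=t\,d/dt$ lowers valuations by at most $r$, and it preserves the valuation ring if $P$ is inner and unramified. Since $\theta y_j=a_jy_j$, the element $y_i$ is a constant multiple of $\prod_{j\ne i}(\theta-a_j)y$.

(b) If $P$ is outer, the numbers $v(y_i)\equiv a_iv(t)\pmod Q$ are distinct, because $v(t)=\pm e$. So $v(y)=\min v(y_i)$. If $P$ is inner, put $u=t/t(P)-1$ and write $y_i=(1+u)^{a_i}z_i$ with $z_i\in E^Q$. Then $v(u)=e$ and
\[
y=\sum_{j\ge0}u^jw_j,\qquad w_j=\sum_i\binom{a_i}{j}z_i\in E^Q.
\]
Let $m=\min v(z_i)=\min v(y_i)$. The matrix $\bigl(\binom{a_i}{j}\bigr)_{0\le i,j\le n}$ is invertible modulo $p$ by Vandermonde's formula, so $v(w_j)=m$ for some $j\le n$. The nonzero terms $u^jw_j$ with $j\le n$ have distinct valuations modulo $Q$, and the terms with $j>n$ have valuation greater than $m+ne$. Hence $v(y)\le m+ne$.

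(c) Expand $t$ in a uniformizer at $P$. As $dt\neq0$, there is a least exponent $\gamma$ that occurs and is not divisible by $Q$. In the completion, $t=w^Q(1+\xi)$ with $v(w)=0$ and $v(\xi)=\gamma>0$. Write $y=y_0(1+t^az^Q)$ with $p\nmid a$. Then
\[
1+t^az^Q=t^a\bigl((w^{-a}+z)^Q+\xi'\bigr),\qquad v(\xi')=\gamma .
\]
Its valuation is $\gamma$ or a multiple of $Q$, and $Q$ divides $v(y_0)$.
\end{proof}

The hypothesis of the lemma always holds for $Q=p$. Iterating (a) gives
\begin{equation}\label{eq:poles}
h_P(y_c)\le h_P(y)+r_P|c|,\qquad \sum_Ph_P(y_c)=O(|c|),
\end{equation}
since the sections can have poles only at outer places, ramified places and poles of $y$. The next remark allows us to count live classes instead of coefficients.

\begin{remark}\label{rem:count}
For an algebraic $F\in k[[t]]$ there is a constant $C$ such that $\pi_F(Q-1)\le N_F(Q)\le\pi_F(CQ)$ for all $Q$.
\end{remark}

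\begin{proof}
The first inequality follows from (S3). A nonzero section $F_c$ has as many zeros as poles in $k(t,F)$, so its order in $t$ is $O(|c|)$ by \eqref{eq:poles}. This gives the second.
\end{proof}

We shall also use the equality $k(t,F)\cap K=k(t)$. It holds because $t=0$ is totally ramified in $K$ and has an unramified place above it in $k(t,F)$.

\section{Sparseness}\label{sparse}

We first express conditions (ii) and (iii) in terms of sections.

\begin{lemma}\label{lem:inner}
An algebraic series $F\in k[[t]]$ satisfies \textup{(ii)} and \textup{(iii)} if and only if no section of $F$ has a pole at an inner place of $k(t,F)$. If some section has such a pole, then $N_F(Q)\gg Q^{\varepsilon}$ for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
Condition (iii) says that $F$ itself has no inner pole, so one implication follows from Lemma \ref{lem:local}(a). Conversely, suppose that all sections are regular at an inner place $P$. Then $F=\sum_{a<Q}t^az_a^Q$ with each $z_a$ regular at $P$. So $F$ differs from the polynomial $\sum z_a(P)^Qt^a$ by an element of valuation at least $Q$. As $Q$ is arbitrary, $F$ lies in the closure of $k(t)$ in the completion at $P$, and $e_P=1$.

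For the last assertion, fix an inner place $P$ and use \eqref{eq:poles} to choose $Q$ with $h_P(F_c)<Q|c|$ for all $c$. Suppose $F_c$ has a pole at $P$. At least two of its sections of modulus $Q|c|$ then have a pole at $P$, since otherwise $h_P(F_c)$ would be a positive multiple of $Q|c|$. Thus $N_F(Q^j|c|)\ge2^j$ for all $j$.
\end{proof}

When $\ell(y)$ is finite, the gap is as large as it could be.

\begin{proposition}\label{prop:upper}
Let $y\in\Omega$ be nonzero, with $\ell=\ell(y)<\infty$. If some section of some element of $\mathbb F_p[\Gamma]y$ lies in $K\setminus R$, then $N_y(Q)\gg Q$. Otherwise $N_y(p^n)=O(n^{\ell-1})$.
\end{proposition}

\begin{proof}
Let $z\in K\setminus R$ be such a section. Then $N_y\ge N_z$ by (S1) and (S2). Now $z$ is a rational function of some $t^{1/m}$ and is not a Laurent polynomial. Its coefficients satisfy a linear recurrence and are not eventually zero, so its support has bounded gaps. Hence $N_z(Q)\gg Q$ by (S3).

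In the other case we use induction on $\ell$. If $\ell=1$ then $y\in K$, so $y\in R$ and $N_y$ is bounded. Let $\ell\ge2$, so that $y\notin K$. A class $c$ with $y_c\notin K$ is live for one of the finitely many elements $\sigma y-y$ with $\sigma\in\Gamma$. By the induction hypothesis, summed over the moduli $1,p,\dots,p^n$, there are $O(n^{\ell-1})$ such classes of modulus at most $p^n$.

Any other class of modulus $p^n$ lies in a class $c$ that is maximal subject to $y_c\in K$. This $c$ is one of the $p$ immediate subclasses of a class already counted. Choose $u=t^{1/m}$ with $k(t,y)\cap K\subseteq k(u)$. Then $y_c\in k[u^{\pm1}]$. Its exponents are congruent to one another modulo $|c|$, and they are $O(|c|)$ by \eqref{eq:poles}. So $y_c$ has boundedly many terms, and $c$ contains boundedly many live classes of modulus $p^n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (a)}\label{proofa}

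We need a lower bound to match Proposition \ref{prop:upper}.

\begin{lemma}\label{lem:lower}
If $y\in\Omega$ is nonzero and $\ell=\ell(y)<\infty$, then $N_y(p^n)\gg n^{\ell-1}$.
\end{lemma}

\begin{proof}
Choose $\sigma_1,\dots,\sigma_{\ell-1}\in\Gamma$ so that the elements $y^{(0)}=y$ and $y^{(j)}=(\sigma_j-1)y^{(j-1)}$ are all nonzero. We work in the Galois closure of $k(t,y)/k(t)$.

Let $1\le j<\ell$, let $c$ be live for $y^{(j)}$, and put $z=y^{(j-1)}_c$. Then $\sigma_jz\ne z$ and $(\sigma_j-1)^\ell z=0$, so $\sigma_jz/z$ is not constant. By \eqref{eq:poles}, there is a $Q$, independent of $c$ and $j$, such that this quotient has fewer than $Q|c|$ poles. It is therefore not a $Q|c|$-th power, and so at least two subclasses of $c$ of modulus $Q|c|$ are live for $y^{(j-1)}$. In particular $c$ has two distinct subclasses of this modulus, one live for $y^{(j)}$ and the other live for $y^{(j-1)}$.

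A class that is live for some $y^{(j)}$ is live for $y$. Induction on $m$ and Pascal's rule now show that a class $c$ live for $y^{(j)}$ contains at least $\binom mj$ classes of modulus $Q^m|c|$ that are live for $y$. Take $c=\mathbb Z$ and $j=\ell-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
The space $\mathbb F_p[\Gamma]F$ has dimension at most $d$ over $\mathbb F_p$. By (i), $\Gamma$ acts on it through a $p$-group, and hence by unitriangular matrices in a suitable basis. So $\ell(F)\le d$.

By Lemma \ref{lem:inner} and (S1), all sections of elements of $\mathbb F_p[\Gamma]F$ are integral over $k[t^{\pm1}]$. None of them lies in $K\setminus R$, because $R$ is integrally closed. Proposition \ref{prop:upper} and Lemma \ref{lem:lower} give $N_F(p^n)\asymp n^{\ell(F)-1}$, and Remark \ref{rem:count} finishes the proof.
\end{proof}

\begin{remark}\label{rem:a}
For every power $d$ of $p$ there is a series of degree $d$ with $\pi_F(x)\asymp(\log x)^{d-1}$.
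\end{remark}

\begin{proof}
Artin--Schreier--Witt theory provides a cyclic extension $E/k(t)$ of degree $d$ that is unramified away from $\infty$. It embeds in $k((t))$. Let $F$ generate a normal basis, and scale it to be integral over $k[t]$. Then (i)--(iii) hold. Some $\sigma\in\Gamma$ restricts to a generator of $\Gal(E/k(t))$, and $(\sigma-1)^{d-1}F=\Tr F\ne0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (b)}\label{proofb}

Most of this section is devoted to the following statement.

\begin{proposition}\label{prop:gap}
Suppose $p\nmid d$. Let $y\in\Omega$ be nonzero, of degree at most $d$ over $k(t)$, and assume that no nonzero section of $y$ lies in $K$. Then $N_y(Q)\gg Q^{1/\log_2(2d)}$. Moreover
\[
N_y(Q)\gg Q^{1/\log_2(d+1)},
\]
except possibly when $(p,d)$ is exceptional and the corresponding power $q$ divides a ramification index of $k(t,y)/k(t)$.
\end{proposition}

We may replace $y$ by a nonzero section of least degree. By (S1) and (S2), all nonzero sections of $y$ then generate the same field $E=k(t,y)$. We have $E\not\subseteq K$, and so $d\ge2$.

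Some place of $E$ is wild, or is inner and ramified. Otherwise the Riemann--Hurwitz formula would show that $E$ has genus zero and exactly two outer places. Then $E=k(t^{1/m})$ with $p\nmid m$, which is contained in $K$.

\begin{notation}\label{not}
The following data are fixed until Proposition \ref{prop:gap} is proved.
\begin{enumerate}
\item $\Sigma$ is the finite set consisting of the wild places of $E$, the ramified inner places, and the inner poles of $y$.
\item For $P\in\Sigma$, we put
\[
\mu_P=\frac{s_P}{2d-e_P-1}\ \text{ if $P$ is outer},\qquad
\mu_P=\max\Bigl(1,\Bigl\lceil\frac{s_P}{2d-e_P-1}\Bigr\rceil\Bigr)\ \text{ if $P$ is inner}.
\]
\item $C=2d\sum_{P\text{ outer}}h_P(y)$, and for a live class $c$,
\[
H(c)=C+\max_{P\in\Sigma}\frac{h_P(y_c)}{\mu_P}.
\]
\end{enumerate}
\end{notation}

These choices ensure that, for $P\in\Sigma$,
\begin{equation}\label{eq:mu}
r_P\le(2d-e_P-1)\mu_P+\epsilon_P\le(2d-1)\mu_P,\qquad \epsilon_P\le d\mu_P .
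\end{equation}
The next lemma is the global input. It is a place-by-place form of Riemann's bound for the genus of a plane curve in terms of its bidegree.

\begin{lemma}\label{lem:disc}
Every live class $c$ satisfies $H(c)\ge|c|$.
\end{lemma}

\begin{proof}
Put $Q=|c|$ and $h_P=h_P(y_c)$, and write $y_c=t^az^Q$. Define $b_P=Q\delta_P$ if $P$ is inner and $h_P=0$, and
\[
b_P=Qs_P-(2d-e_P-1)h_P
\]
for all other $P$. We claim that $\sum_Pb_P\le0$.

Use subscripts $i,j$ to denote images under the $k(t)$-embeddings of $E$ in $\Omega$. Since $y_c$ generates $E$, the product $\Delta=\prod_{i\ne j}(y_{c,i}-y_{c,j})$ lies in $k(t)^*$. Let $\nu$ be the normalized valuation at a place of $k(t)/k$, extended to $\Omega$. The embeddings fall into groups indexed by the places $P$ above $\nu$, and the group of $P$ has $e_P$ members.

If $i$ and $j$ lie in the groups of distinct places $P$ and $P'$, then $\nu(y_{c,i}-y_{c,j})\ge-h_P/e_P-h_{P'}/e_{P'}$. Such pairs contribute at least $-\sum_{P\mid\nu}2(d-e_P)h_P$ to $\nu(\Delta)$.

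Now let $\varpi$ be a uniformizer at $P$. The sum of $\nu(\varpi_i-\varpi_j)$ over the ordered pairs $i\neq j$ in the group of $P$ is $\delta_P$. Expanding $z$ as a Laurent series in $\varpi$ gives
\[
\nu(y_{c,i}-y_{c,j})\ge-\frac{h_P}{e_P}+Q\Bigl(\nu(\varpi_i-\varpi_j)-\frac1{e_P}\Bigr).
\]
So these pairs contribute at least $Qs_P-(e_P-1)h_P$. If $P$ is inner and $h_P=0$, then $z$ is a power series in $\varpi$, and they contribute at least $Q\delta_P$. Hence $\nu(\Delta)\ge\sum_{P\mid\nu}b_P$, and the product formula proves the claim.

Put $M=H(c)-C$. We may assume $M<Q$. If $P$ is inner and $h_P>0$, then $P\in\Sigma$ and $h_P/Q$ is a positive integer less than $\mu_P$. Thus $h_P/Q<s_P/(2d-e_P-1)$, and $b_P$ is a positive multiple of $Q$. It follows that $b_P\ge0$ at every inner place, and $b_P\ge Q$ at the ramified ones. At a wild outer place, $b_P\ge s_P(Q-M)\ge Q-M$. At a tame outer place we have $r_P=0$, so $b_P\ge-2d\,h_P(y)$ by \eqref{eq:poles}. Since some place is wild or is inner and ramified, we obtain $0\ge\sum b_P\ge Q-M-C$.
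\end{proof}

Call a live class $c$ a \emph{fork} if it has at least two live subclasses of modulus $p|c|$. If a live class is not a fork, its live immediate subclass has the same section, and so the same value of $H$. By Lemma \ref{lem:disc}, repeatedly passing to this subclass must lead to a fork. The forks reached in this way from the live immediate subclasses of a fork $c$ (possibly in no steps) are the \emph{successors} of $c$.

For a fork $c$ with successors $c_0,\dots,c_n$, listed by increasing modulus, we write
\[
Q_i=\frac{|c_i|}{|c|},\qquad \eta=\frac{H(c)}{|c|},\qquad H_i=\frac{H(c_i)}{|c|},\qquad B=\eta+n(2d-1).
\]
Lemma \ref{lem:local} applies to $c$ with $Q=Q_0$, and the sections appearing there are the $y_{c_i}$. Together with \eqref{eq:mu} and Lemma \ref{lem:disc}, it gives
\begin{equation}\label{eq:step}
\eta\ge1,\qquad p\le Q_i\le H_i\le B .
\end{equation}
We turn these inequalities into a count by the usual mass distribution argument.

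\begin{lemma}\label{lem:mass}
Let $\alpha>0$, and give each fork a weight with $0<w(c)\le|c|^{-\alpha}$. Suppose that every fork $c$ of sufficiently large modulus contains disjoint forks of total weight at least $w(c)$, each of which is a successor of $c$ or a successor of a successor. Then $N_y(Q)\gg Q^\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:poles}, $\eta$ is bounded. So by \eqref{eq:step} the forks in the hypothesis have modulus at most $A|c|$, for a constant $A$. Fix a fork $c$ of large modulus and let $Q\ge|c|$. Starting from $\{c\}$, keep replacing any fork of modulus at most $Q/A$ by the forks that the hypothesis provides. We end with disjoint forks whose moduli lie in $(Q/A,Q]$ and whose total weight is at least $w(c)$. There are at least $w(c)(Q/A)^\alpha$ of them, and each contains a live class of modulus $Q$.
\end{proof}

By convexity,
\begin{equation}\label{eq:convex}
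1+nA\le(n+1)^{\log_2(A+1)}\qquad(n\ge1,\ A\ge1).
\end{equation}
Thus $H(c_i)/H(c)\le1+n(2d-1)\le(n+1)^{\log_2(2d)}$. Lemma \ref{lem:mass}, with the weight $H(c)^{-1/\log_2(2d)}$, now proves the first assertion of Proposition \ref{prop:gap}.

For the sharp exponent we need a different weight. From now on let
\[
\alpha=\frac1{\log_2(d+1)},\qquad w(c)=(H(c)+d|c|)^{-\alpha}.
\]
The total weight of the successors of $c$ is $g(c)w(c)$, where
\[
g(c)=\sum_{i=0}^nX_i^{-\alpha},\qquad X_i=\frac{H_i+dQ_i}{\eta+d}.
\]
For $A\ge d$ we have $(\eta+A)/(\eta+d)\le(1+A)/(1+d)$. Hence \eqref{eq:step} gives
\begin{equation}\label{eq:X}
X_i\le1+n(2d-1),\qquad X_i\le\frac{1+n(2d-1)+dQ_i}{d+1}.
\end{equation}

Suppose $n=1$. Since $(d+1)^\alpha=2$, the arithmetic--geometric mean inequality shows that $g(c)\ge1$ as soon as $X_0X_1\le(d+1)^2$. If $Q_0\le aB$ and $Q_1\le bB$, then
\begin{equation}\label{eq:prod}
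X_0X_1\le\Bigl(\frac{B}{\eta+d}\Bigr)^2(1+ad)(1+bd)\le\frac{4d^2(1+ad)(1+bd)}{(d+1)^2}.
\end{equation}
Comparing the last numerator with $d^4+4d^3+6d^2$, we find that $g(c)\ge1$ whenever
\begin{equation}\label{eq:test}
(1-4ab)d^2-4(a+b-1)d+2\ge0 .
\end{equation}
This holds if $a+b\le1$. It also holds for
\begin{equation}\label{eq:pairs}
(a,b)=(1/5,\,1),\qquad(8/23,\,16/23),\qquad(3/11,\,9/11),
\end{equation}
because in each case the quadratic in $d$ has negative discriminant.

\begin{lemma}\label{lem:gain}
If $g(c)<1$, then $p\le3$, $n=1$, $Q_1=pQ_0$, $Q_0<d$ and $(p+1)Q_0>B$.
\end{lemma}

\begin{proof}
Suppose $Q_0>d$. Then $Q_0$ divides no $e_P$, so Lemma \ref{lem:local}(b) and \eqref{eq:mu} give $H_i\le\eta+nd$. Hence $X_i\le(d+1)(\eta+nd)/(\eta+d)\le1+nd$, and $g(c)\ge1$ by \eqref{eq:convex}. As $p\nmid d$, we may therefore assume $n<p\le Q_0<d$.

If $n\ge3$, convexity gives
\[
\frac{(n+1)^{1/\alpha}-1}{n}\ge\frac{(d+1)^2-1}{3}\ge2d-1,
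\]
and $g(c)\ge1$ by \eqref{eq:X}. If $n=2$, then $d\ge4$, and \eqref{eq:X} gives
\[
X_0X_1X_2\le(d+3)(4d-1)^2\le16(d+1)^3\le(d+1)^{19/4}\le3^{3/\alpha}.
\]
Here we used $5^{7/4}>16$ and $3\log_23>19/4$. So $g(c)\ge1$ by the arithmetic--geometric mean inequality.

Let $n=1$. If $Q_0+Q_1\le B$, then \eqref{eq:test} applies; this includes the case $Q_1=Q_0$, since $B\ge2d$. If $Q_1\ge5Q_0$, we use the first pair in \eqref{eq:pairs}. Suppose $Q_1=4Q_0$. Then $p=2$ and $d$ is odd, so $Q_1\le2d-2$ or $Q_1\ge2d+2$. In the first case we take $b=4a=1-1/d$, and the last numerator in \eqref{eq:prod} is $d^3(d+3)\le(d+1)^4$. In the second case $\eta\ge3$, and \eqref{eq:prod} with $b=4a=1$ gives
\[
X_0X_1\le\Bigl(\frac{2d+2}{d+3}\Bigr)^2\Bigl(1+\frac d4\Bigr)(1+d)\le(d+1)^2 .
\]
What remains is $Q_1/Q_0\in\{2,3\}$ with $Q_0+Q_1>B$, as asserted.
\end{proof}

In the remaining configuration, a congruence forces extra branching at the next step.

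\begin{lemma}\label{lem:special}
Let $c$ be a fork with $g(c)<1$ and $|c|>C\max_P\mu_P$, and put $q=Q_0$. Then $q<d<(p+1)q/2$, and $q$ is a ramification index of $E/k(t)$. Moreover, some successor $c^*$ of $c$ either has three successors or has a successor of modulus at most $8|c^*|$.
\end{lemma}

\begin{proof}
The first inequalities follow from Lemma \ref{lem:gain} and $B\ge2d$. In particular $d<2q$. Let $P\in\Sigma$ attain the maximum in the definition of $H(c_1)$.

If $q\nmid e_P$, then Lemma \ref{lem:local}(b) gives $pq\le H_1\le\eta+d$. Hence $X_1\le d+1$ and $X_0\le2+d/2\le d+1$, contrary to $g(c)<1$. So $q\mid e_P$, and therefore $e_P=q$. If $P$ were outer, Lemma \ref{lem:local}(a) and \eqref{eq:mu} would give $pq\le H_1\le\eta+2d-q-1=B-q$, contrary to Lemma \ref{lem:gain}. So $P$ is inner, and $h_P(y_{c_1})=h|c_1|$ for an integer $h$.

Lemma \ref{lem:disc} gives $h\ge\mu_P-C\mu_P/|c_1|>\mu_P-1$, so $h\ge\mu_P\ge1$. Since $h_P(y_c)\le\mu_P\eta|c|$, Lemma \ref{lem:local}(a) and \eqref{eq:mu} give
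\[
pqh\le\mu_P\eta+r_P\le\mu_P(B-q)+q\le h(B-q)+q .
\]
That is, $(p+1-1/h)q\le B$. If $p=2$ and $h\ge8$, or if $p=3$ and $h\ge3$, then the last two pairs in \eqref{eq:pairs} give $g(c)\ge1$. Therefore $0<h<ph<Q^*$, where $Q^*=16$ for $p=2$ and $Q^*=9$ for $p=3$.

Next, $\eta=B-2d+1<pq$ by Lemma \ref{lem:gain}, so $h_P(y_c)\le h\eta|c|<h_P(y_{c_1})$. As $y_c=y_{c_0}+y_{c_1}$, the two summands have the same valuation at $P$. Thus
\[
v_P(y_{c_0})/|c_0|=-ph,\qquad v_P(y_{c_1})/|c_1|=-h .
\]
These numbers are nonzero and distinct modulo $Q^*$. If the last assertion of the lemma were false, Lemma \ref{lem:local}(c) would apply with $Q=Q^*$ to both $c_0$ and $c_1$. Both numbers would then be congruent to $\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
The first assertion was proved after Lemma \ref{lem:mass}. For the second, we check the hypothesis of that lemma for a fork $c$ of large modulus. If $g(c)\ge1$, we use the successors of $c$.

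Suppose $g(c)<1$. By Lemmas \ref{lem:gain} and \ref{lem:special}, either we are in the case excluded by the proposition, or $d\ge63$. So we may assume $\alpha\le1/6$. Let $c^*$ be given by Lemma \ref{lem:special}. Applying \eqref{eq:X} to $c^*$ gives
\[
g(c^*)\ge\min\bigl(3(4d)^{-\alpha},\ 10^{-\alpha}+(2d)^{-\alpha}\bigr).
\]
Since $d^{-\alpha}>1/2$, it follows that
\[
2^{-\alpha}g(c^*)\ge\min\bigl(\tfrac32\cdot8^{-1/6},\ 20^{-1/6}+\tfrac12\cdot4^{-1/6}\bigr)>\min(1.06,\ 0.606+0.396)>1 .
\]
For $c$ itself, \eqref{eq:X} and $Q_0\le d-1$ give $X_0\le d$ and $X_1\le2d$. Take the successors of $c^*$ together with the other successor of $c$. Their total weight, divided by $w(c)$, is at least
\[
2\sqrt{(X_0X_1)^{-\alpha}g(c^*)}\ge\sqrt{2^{-\alpha}g(c^*)}>1 .
\]
So Lemma \ref{lem:mass} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
By Remark \ref{rem:count}, it suffices to bound $N_F$ from below. If (i) holds, then $\ell(F)<\infty$ and one of (ii), (iii) fails. Lemma \ref{lem:inner} excludes the second alternative of Proposition \ref{prop:upper}, so $N_F(Q)\gg Q$. We may therefore assume that (i) fails.

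Suppose $p\nmid d$. Put $y=F-d^{-1}\Tr F\ne0$, where $\Tr$ is the trace from $k(t,F)$ to $k(t)$. By (S1), $N_y\le N_F$ and every section of $y$ has trace zero. A section lying in $K$ lies in $k(t,F)\cap K=k(t)$, and so it vanishes. Proposition \ref{prop:gap} now gives the stated bounds.

Suppose $p\mid d$. Since (i) fails, some $\sigma\in\Gamma$ acts on the conjugates of $F$ with order $m>1$ prime to $p$. After conjugating $\sigma$, we may assume that $y=\sigma F-F$ is nonzero. Again $N_y\le N_F$. As $\sum_{i<m}\sigma^iy=0$, a section $y_c\in K$ satisfies $my_c=0$ and vanishes. The degree of $y$ is at most $d(d-1)$, so we may apply Proposition \ref{prop:gap} with $d^2-1$ in place of $d$. The pair $(p,d^2-1)$ is exceptional only for $d=6$, with $q=32$ or $q=27$. In that case all ramification indices of $k(t,y)$ divide $6!$, so none is divisible by $q$. Hence $N_F(Q)\gg Q^{1/\log_2(d^2)}$.
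\end{proof}

\begin{remark}\label{rem:b}
For $p\mid d$, Theorem \ref{thm:main}(b) is false in general with $D=d+1$. Moreover, for each $p$ there are infinitely many multiples $d$ of $p$ for which it is false with any $D\le d/p$.
\end{remark}

\begin{proof}
Let $p=2$, and let $F\in t\mathbb F_2[[t]]$ satisfy $F^6+F=t$. Then $F$ has degree $6$ over $k(t)$, and hence over $K$, so (i) fails. Since $F^{12}=F^2+t^2$, we have
\[
F=t+t^2F^4+F^{16}.
\]
Thus $\pi_F(4^n)\le1+\pi_F(4^{n-1})+\pi_F(4^{n-2})$. With $\varphi=(1+\sqrt5)/2$, this gives $\pi_F(x)=O(x^{\log_4\varphi})$, and
\[
\log_4\varphi=0.347\ldots<0.356\ldots=1/\log_27 .
\]
(The polynomial $X^6+X$ is associated with the Segre hyperoval, and the same Fibonacci growth occurs in the $2$-ranks computed in \cite{EHKX}.)

For the second assertion, add $\sum_{i\ge0}t^{p^i}$ to the series \eqref{eq:ex}. The sum has degree $d=p(q-1)$, and its counting function has order $x^{1/\log_2q}$.
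\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multi}]
Let $\lambda_1,\dots,\lambda_m$ be indeterminates. For a vector $a$ of positive integers, put $F_a=F(\lambda_1t^{a_1},\dots,\lambda_mt^{a_m})$. No terms cancel, so the support of $F_a$ is the image of the support of $F$ under $n\mapsto a\cdot n$.

The series $F_a$ has degree exactly $d$ over $k(\lambda_1,\dots,\lambda_m)(t)$. Indeed, it is homogeneous of degree $0$ for the grading with $\deg t=1$ and $\deg\lambda_i=-a_i$. A nonzero homogeneous component of a polynomial relation for $F_a$ is therefore a power of $t$ times a relation for $F$.

Apply Theorem \ref{thm:main} for $m$ linearly independent vectors $a$. If some $F_a$ falls under (b), we get the lower bound. Otherwise each of the $m$ linear forms takes $O((\log x)^{d-1})$ values on the exponents of $F$ of total degree at most $x$, and these values determine the exponent.
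\end{proof}

\end{document}
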